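\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{observation}{Observation}
\newcommand{\bw}{\operatorname{bw}}

\begin{document}

\title{A Short Proof that Minimum Bisection\\ is NP-hard on Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\'iaz and Mertzios that
\textsc{Min-Bisection} is NP-hard on \emph{unit disk graphs}. The proof
draws the adjacency matrix of an arbitrary graph with unit disks, in such a
way that the bisection width changes by an explicit affine function.
\end{abstract}

\section{Introduction}\label{intro-sec}

Many computational tasks begin by splitting a network into parts of equal
size with few connections between them. Examples are the layout of circuits
and the distribution of work among processors
(see~\cite{GraphPartitioning-Book}). The basic case is that of two parts.

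A \emph{bisection} of a graph $G=(V,E)$ divides $V$ into two classes of at
most $\lceil |V|/2\rceil$ vertices each, and its \emph{size} is the number
of edges between the classes. The smallest size of a bisection is the
\emph{bisection width} $\bw(G)$. The problem \textsc{Min-Bisection} asks for
a bisection of this size.

Garey, Johnson, and Stockmeyer proved that the problem is
NP-hard~\cite{GJS76}, and regular graphs are already hard~\cite{Bui87}. On
the algorithmic side, it has an $O(\log n)$-approximation~\cite{Racke08}. It
is fixed parameter tractable in the size of the
bisection~\cite{CyganLPPS14}, even in single-exponential
time~\cite{AKW26,Kumabe26}. Polynomial algorithms exist for graphs of
bounded treewidth~\cite{JansenKLS05} and for grid graphs without
holes~\cite{PapadimitriouSideri96}. As far as we know, the planar case is
still open.

For unit disk graphs, a standard model of wireless networks, the question
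was settled by D\'iaz and Mertzios~\cite{DM}, and we know of no other proof
of their theorem. They reduce from monotone Max-XOR($3$), that is, from
\textsc{Max-Cut} on cubic graphs. Every variable gets two L-shaped tracks of
disks, which are assembled from three kinds of gadgets and padded to a common
size. Clauses are encoded by slightly displacing individual disks. A case
analysis over pairs of variables then shows that a minimum bisection
separates the two tracks of every variable.

\vspace{0.2cm}

\noindent\textbf{Our contribution.} We reduce directly from
\textsc{Min-Bisection} on general graphs. Given a graph $G$ with an even
number $n$ of vertices, we build a unit disk graph $H_G$ with
\[
  \bw(H_G)=3n^2\bigl(n^2+4\bw(G)\bigr).
\]
Each vertex of $G$ becomes one row and one column of disks with integer
centers. The number of disks at the point where row $i$ crosses column $j$
records the entry $(i,j)$ of the adjacency matrix of $G$.

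Two things make the proof short. First, crossings come at a cost, but
\emph{every} bisection separates exactly $n^2/4$ pairs of vertices, so the
basic cost of the crossings is a constant. Hence there is no need for two
tracks per vertex, nor for the case analysis that keeps them apart. Second,
one crossing, used with different numbers of disks, encodes an edge, encodes
a non-edge, ties a row to its column, and equalizes the sizes. This replaces
the bends, the padding, and the displaced disks, and the geometry comes down
to one parity check. The graph $H_G$ has $O(n^6)$ vertices, compared with
$\Theta(n^8)$ in the arXiv version of~\cite{DM}.

We use no result of~\cite{DM}, but we owe several ideas to that paper: the
\emph{crowds} of disks, the use of large cliques to keep a track on one side
of the cut, and the crossing made of crowds of three different magnitudes.
The count of $n^2/4$ pairs also underlies the reduction of~\cite{GJS76},
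which we recall in Lemma~\ref{general-lem}. Representing a vertex by a row
and a column is folklore. A related ``crossing lattice'' was used by Nguyen
et al.~\cite{Nguyen23} for weighted independent sets in unit disk graphs.

\vspace{0.2cm}

\noindent\textbf{Organization of the paper.} Section~\ref{prelim-sec} fixes
the notation and recalls why the general problem is hard.
Section~\ref{construction-sec} describes $H_G$ and its two structural
properties. Section~\ref{reduction-sec} computes the bisection width of
$H_G$, and Section~\ref{conclusions-sec} closes with some remarks.

\section{Preliminaries and Notation}\label{prelim-sec}

All graphs are finite, simple, and undirected, and $[n]=\{1,\ldots,n\}$. For
a set $A$ of vertices of a graph $G$, we write $\delta_G(A)$ for the number
of edges with exactly one endpoint in $A$. We think of the two classes of a
bisection as colors. An edge is \emph{cut} if its endpoints differ in color,
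and a vertex set is \emph{monochromatic} if it lies within one class.

A \emph{unit disk representation} of a graph assigns to each vertex a closed
disk of radius $1$ in the plane, so that two vertices are adjacent exactly
when their disks meet, that is, when the centers are at distance at most
$2$. A graph with such a representation is a \emph{unit disk graph}. It will
be convenient to let several vertices have the same center.
Remark~\ref{distinct-rem} shows that this makes no difference.

The only external fact we need is that \textsc{Max-Cut}, the problem of
maximizing $\delta_F(A)$ over all vertex sets $A$ of a simple graph $F$, is
NP-hard~\cite{GJS76}. It has the following classical consequence, whose
proof we repeat.

\begin{lemma}[\cite{GJS76}]\label{general-lem}
\textsc{Min-Bisection} is NP-hard on graphs with an even number of vertices.
\end{lemma}

\begin{proof}
Given a graph $F$ with $r$ vertices, add $r$ isolated vertices and let $G$
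be the complement of the result. A bisection of $G$ with class $A$ separates
$r^2$ pairs of vertices, so its size is $r^2-\delta_F(A\cap V(F))$. The added
vertices let us extend any subset of $V(F)$ to such a class. Hence a minimum
bisection of $G$ yields a maximum cut of $F$.\qed
\end{proof}

\section{Construction of the unit disk graph $H_G$}\label{construction-sec}

From now on $G$ is a graph with vertex set $[n]$, where $n\geq 2$ is even,
and
\[
  M=3n^2 .
\]
We first choose the centers of the disks, which depend only on $n$. We then
say how many disks are placed at each center.

\subsection{The rows and columns of disk centers}\label{sites-subsec}

For $i,j\in[n]$, define the \emph{row} $R_i$ and the \emph{column} $C_j$ by
\begin{align*}
  R_i&=\{(x,4i): x \text{ odd},\ 3\leq x\leq 6n+3\},\\
  C_j&=\{(6j,y): y \text{ even},\ 2\leq y\leq 4n+2\}.
\end{align*}
Their points are called \emph{sites}, and the site $c_{ij}=(6j,4i)$ is
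called a \emph{crossing}. It belongs to $C_j$ and not to $R_i$. Two distinct
sites are \emph{neighbors} if their distance is at most $2$ (see
Figure~\ref{construction-fig}).

\begin{observation}\label{neighbors-obs}
Two sites are neighbors if and only if they are consecutive in a row, or
consecutive in a column, or one is a crossing $c_{ij}$ and the other is one
of the two sites $(6j\pm1,4i)$ of $R_i$.
\end{observation}

\begin{proof}
Within a row or a column the spacing is $2$. Distinct rows are at distance at
least $4$, and so are distinct columns. A row site and a column site differ
by a vector with odd first and even second coordinate, and the only such
vectors of length at most $2$ are $(\pm1,0)$.\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}[scale=0.26]
  \draw[line width=6pt,gray!35] (3,8)--(21,8) (12,2)--(12,14);
  \foreach \i in {1,2,3}{
    \draw[gray] (3,4*\i)--(21,4*\i) (6*\i,2)--(6*\i,14);
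    \node at (1,4*\i) {$R_{\i}$};
    \node at (6*\i,15.6) {$C_{\i}$};
  }
  \foreach \i in {1,2,3}{
    \foreach \x in {3,9,15,21}{\fill (\x,4*\i) circle (0.45);}
    \foreach \x in {5,7,11,13,17,19}{\fill (\x,4*\i) circle (0.22);}
    \foreach \y in {2,6,10,14}{\fill (6*\i,\y) circle (0.45);}
    \foreach \y in {4,8,12}{\draw[fill=white] (6*\i,\y) circle (0.3);}
  }
  \node at (12,-0.5) {(a)};
\end{scope}
\begin{scope}[shift={(8.9,2.08)},scale=0.75]
  \draw (-3,0)--(3,0) (0,-2)--(0,2);
  \draw (-1,0) to[bend right=70] (1,0);
  \foreach \p in {(-3,0),(3,0),(0,2),(0,-2)}{\fill \p circle (0.17);}
  \foreach \p in {(-1,0),(1,0)}{\fill \p circle (0.09);}
  \draw[fill=white] (0,0) circle (0.11);
  \node at (-3,0.55) {$M^2$};  \node at (3,0.55) {$M^2$};
  \node at (0.65,2) {$M^2$};   \node at (0.65,-2) {$M^2$};
  \node at (-1.2,0.4) {$M$};   \node at (1.3,0.4) {$M$};
  \node at (0.42,0.33) {$w_{ij}$};
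  \node at (0,-2.95) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a)~The sites of three rows and three columns. Large dots are heavy
sites, small dots are medium sites, and white dots are crossings. The sites
of the set $S_2$ are shaded. (b)~The sites around $c_{ij}$ with their numbers
of disks; lines join neighbors.}
\label{construction-fig}
\end{figure}

\subsection{The unit disk representation of $H_G$}\label{crowds-subsec}

The graph $G$ enters the construction only through the numbers
\[
  w_{ij}=
  \begin{cases}
    1 & \text{if } i\neq j \text{ and } ij\notin E(G),\\
    2 & \text{if } ij\in E(G),\\
    2M-\deg_G(j) & \text{if } i=j.
  \end{cases}
\]
Note that $w_{jj}\geq M$.

\begin{definition}\label{H-def}
The graph $H_G$ is the intersection graph of the following unit disks:
\begin{itemize}
\item $w_{ij}$ disks centered at each crossing $c_{ij}$;
\item $M$ disks centered at each site $(6j\pm1,4i)$, where $i,j\in[n]$
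      (the \emph{medium} sites);
\item $M^2$ disks centered at each remaining site (the \emph{heavy} sites).
\end{itemize}
The disks at one site form its \emph{crowd}. For $i\in[n]$, the set $S_i$ is
the union of the crowds at the sites of $R_i\cup C_i$.
\end{definition}

Thus the crowds along the row $R_i$ and along the column $C_j$ have sizes
\[
  M^2,M,M,M^2,\ldots,M^2,M,M,M^2
  \quad\text{and}\quad
  M^2,w_{1j},M^2,\ldots,M^2,w_{nj},M^2,
\]
respectively. Every crowd is a clique. Two crowds are completely joined if
their sites are neighbors, and have no edge between them otherwise. The sets
$S_1,\ldots,S_n$ partition the vertices of $H_G$. We now show that they are
equally large and expensive to split.

\begin{lemma}\label{size-lem}
Every set $S_j$ has exactly $2(n+1)(M^2+M)+n-1$ vertices.
\end{lemma}

\begin{proof}
The set $R_j\cup C_j$ consists of $2(n+1)$ heavy sites, $2n$ medium sites,
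and the crossings $c_{1j},\ldots,c_{nj}$. These crossings carry
$\sum_i w_{ij}=(n-1+\deg_G(j))+(2M-\deg_G(j))=2M+n-1$ disks.\qed
\end{proof}

\begin{lemma}\label{mono-lem}
If a bisection of $H_G$ has size less than $M^2$, then every set $S_i$ is
monochromatic.
\end{lemma}

\begin{proof}
A clique with $r$ vertices, of which $1\leq a\leq r-1$ have the first color,
contains $a(r-a)\geq r-1$ cut edges. The crowds of a heavy site and of any
neighbor form a clique with more than $M^2$ vertices, so
\begin{itemize}
\item[(i)] the union of the crowds of a heavy site and a neighbor is
monochromatic.
\end{itemize}
Every site belongs to such a pair, so every crowd is monochromatic. Two
neighboring crowds with at least $M$ disks each are joined by at least $M^2$
edges, which cannot all be cut. Hence
\begin{itemize}
\item[(ii)] two neighboring crowds with at least $M$ disks each have the same
color.
\end{itemize}
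By~(i) the crowds of $C_i$ have a common color, and by~(ii) so do the crowds
of $R_i$. Since $w_{ii}\geq M$, applying~(ii) to $c_{ii}\in C_i$ and
$(6i+1,4i)\in R_i$ shows that these two colors agree.\qed
\end{proof}

\section{Minimum bisection on unit disk graphs}\label{reduction-sec}

It remains to count the edges between the sets $S_i$.

\begin{theorem}\label{width-thm}
$\bw(H_G)=M\bigl(n^2+4\bw(G)\bigr)$.
\end{theorem}

\begin{proof}
For $A\subseteq[n]$ let $S_A=\bigcup_{i\in A}S_i$. By Lemma~\ref{size-lem}
and since $n$ is even, $S_A$ is a class of a bisection of $H_G$ if and only
if $|A|=n/2$.

Let $|A|=n/2$. By Observation~\ref{neighbors-obs}, an edge of $H_G$ that lies
in no single set $S_i$ joins the crowd at some crossing $c_{ij}$, which is
part of $S_j$, to one of the two medium crowds beside it, which are part of
$S_i$. There are $2Mw_{ij}$ such edges at $c_{ij}$, and they are cut if and
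only if exactly one of $i,j$ is in $A$. This holds for $n^2/2$ ordered pairs
$(i,j)$. Of these, $2\delta_G(A)$ have $w_{ij}=2$ and the others have
$w_{ij}=1$. Therefore
\begin{equation}\label{cut-eq}
  \delta_{H_G}(S_A)=2M\Bigl(\frac{n^2}{2}+2\delta_G(A)\Bigr)
                   =M\bigl(n^2+4\delta_G(A)\bigr).
\end{equation}

Since $\delta_G(A)\leq n^2/4$, this value is at most $2Mn^2<M^2$. So
$\bw(H_G)<M^2$, and by Lemma~\ref{mono-lem} every minimum bisection of $H_G$
has a class of the form $S_A$, necessarily with $|A|=n/2$. Minimizing
(\ref{cut-eq}) over all such $A$ gives the theorem.\qed
\end{proof}

The proof also shows that $A\mapsto S_A$ maps the minimum bisections of $G$
bijectively to those of $H_G$. By Lemma~\ref{size-lem} the graph $H_G$ has
$O(n^6)$ vertices, so it can be written down in polynomial time together with
its representation. With Lemma~\ref{general-lem} we obtain the theorem of
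D\'iaz and Mertzios.

\begin{theorem}\label{main-thm}
\textsc{Min-Bisection} is NP-hard on unit disk graphs, even when a unit disk
representation is part of the input.
\end{theorem}

\begin{remark}\label{distinct-rem}
The disks can be made distinct and non-tangent without changing $H_G$. Two
integer points are at distance either at most $2$ or at least $\sqrt5$. After
all centers are multiplied by $0.95$, these distances are at most $1.9$ and
more than $2.1$, respectively. Now number the disks $1,\ldots,N$ and move the
$t$-th disk to the right by $t/(25N)$. The centers become distinct and no
distance changes by more than $0.04$.
\end{remark}

\section{Concluding Remarks}\label{conclusions-sec}

We have shown that the bisection width of any graph of even order can be read
off from that of a unit disk graph in the shape of its adjacency matrix. The
same construction proves NP-hardness on intersection graphs of axis-parallel
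unit squares. Indeed, an integer vector $(x,y)$ satisfies $x^2+y^2\leq4$ if
and only if $|x|+|y|\leq2$. So each disk in Definition~\ref{H-def} can be
replaced by the $\ell_1$-ball of radius $1$ with the same center, and these
balls become axis-parallel unit squares after a rotation and a scaling.

As in~\cite{DM}, it is the large cliques that allow a row and a column to
cross cheaply. The argument therefore says nothing about planar graphs, or
about unit disk graphs of bounded degree.

\end{document}
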